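\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\ssn}{\textup{\ss}}
\newcommand{\fr}{\mathfrak}
\newcommand{\sr}{\mathscr}
\newcommand{\mb}{\boldsymbol}
\newcommand{\mcal}{\mathcal}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\omom}{{}^{\omega}\omega}
\newcommand{\icoi}{[\omega]^\omega_\omega}
\newcommand{\srSS}{\sr S\!\!\sr S}
\newcommand{\ts}{\textstyle}

\title{Short Proofs of the Bounds for Convergent Subseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many infinite coinfinite sets of indices does it take to provide every conditionally convergent series with a convergent subseries? Van der Vlugt showed that the answer $\ssn_c$, together with its versions for conditional and absolute convergence, satisfies $\cov(\mcal M)\leq\ssn_c\leq\ssn_{cc}\leq\ssn_{ac}=\fr d$, and that the dual inequalities hold. We give a short proof of this theorem. The lower bound comes from inserting zeros into the alternating harmonic series, and the bound on $\ssn_{cc}$ from taking complements.

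Taking complements also shows that $\ssn_c=\ssn_{cc}$. We use this to show that one further inequality stated by van der Vlugt, $\fr s\leq\ssn_{cc}$, fails in the Mathias model.
\end{abstract}

\maketitle

\section{Introduction}

A conditionally convergent series has both divergent and convergent subseries. Brendle, Brian and Hamkins \cite{Subseries} studied how many sets of indices are needed to find a divergent subseries of every such series. Their \emph{subseries number} is modelled on the \emph{rearrangement number} of \cite{Rearrangement}, which Rodrigues \cite{Rodrigues} has recently proved equal to $\non(\mcal M)$.

Van der Vlugt \cite{Vlugt} asked for convergent subseries instead, allowing only index sets that are infinite and coinfinite. This leads to three cardinals $\ssn_c$, $\ssn_{cc}$ and $\ssn_{ac}$, according to whether the subseries should converge, converge conditionally or converge absolutely. His main result is the following.

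\begin{thm}[{\cite[Proposition 4.1 and Theorems 4.3, 4.6, 4.7]{Vlugt}}]\label{thm:main}
\begin{gather*}
\cov(\mcal M)\leq\ssn_c\leq\ssn_{cc}\leq\ssn_{ac}=\fr d,\\
\fr b=\ssn_{ac}^\bot\leq\ssn_{cc}^\bot\leq\ssn_c^\bot\leq\non(\mcal M).
\end{gather*}
\end{thm}

Most of the work in \cite{Vlugt} goes into the bound $\cov(\mcal M)\leq\ssn_c$ and its dual. That proof refines infinite equality by means of so-called suitable functions, compares the resulting relational system with the meagre ideal, and codes the switching points of an index set in a product space. The bound $\ssn_{cc}\leq\fr d$, credited there to Brendle, has a separate proof by interval partitions.

None of these devices is needed. For the first bound we use a single series, $1-\frac12+\frac13-\cdots$, and insert a generic number of zeros before each term. The second follows from $\ssn_{ac}\leq\fr d$ by passing to the complement of the index set.

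The ingredients have precedents. Padding with zeros was introduced in \cite{Rearrangement} and applied to subseries in \cite[\S~3]{Subseries}. Dense open sets defined by large partial sums occur in \cite[\S~5]{Subseries}, where the series is fixed and the index set varies, and \cite[\S~6]{Subseries} applies Baire category to a different space of series. Placing positive terms inside an index set and negative terms outside it is the idea behind the original proof in \cite{Vlugt} as well.

\subsection*{Outline of the Paper}

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:convergent} we prove Theorem~\ref{thm:main} directly from them, and we also find that $\ssn_c=\ssn_{cc}$.

The remaining sections play no part in that proof. Theorem 4.4 of \cite{Vlugt} states the additional bound $\fr s\leq\ssn_{cc}$ and its dual $\ssn_{cc}^\bot\leq\fr r$. In Section~\ref{sec:splitting} we locate an error in the argument and show that $\fr s\leq\ssn_{cc}$ is consistently false. We neither prove nor refute the dual. The consistency of $\cov(\mcal M)<\ssn_{cc}$ was deduced in \cite{Vlugt} from the false bound, so we give a new proof of it in Section~\ref{sec:bonus}.

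\section{Preliminaries}\label{sec:prelim}

Our notation is essentially that of \cite{Vlugt}. In particular $k=\{0,\dots,k-1\}$ for $k\in\omega$, and $\icoi$ consists of the infinite subsets of $\omega$ with infinite complement.

\subsection{Infinite Series}

For a sequence $\mb a=\langle a_i\mid i\in\omega\rangle$ and $X\subseteq\omega$, the subseries $\sum_X\mb a$ is the series with partial sums $\sum_{X\cap k}\mb a=\sum_{i\in X,\,i<k}a_i$. Let $\fr S_{cc}$ be the set of rational sequences $\mb a$ whose series converges conditionally, meaning that $\sum\mb a$ converges and $\sum|\mb a|=\infty$. All our proofs work unchanged if real terms are allowed.

\subsection{Relational Systems}

Consider a triple $\sr X=\langle A,B,R\rangle$ with $R\subseteq A\times B$. Its \emph{norm} $\|\sr X\|$ is the least size of a set $B_0\subseteq B$ such that every $a\in A$ is $R$-related to a member of $B_0$. Its \emph{dual norm} $\|\sr X^\bot\|$ is the least size of a set $A_0\subseteq A$ such that no $b\in B$ satisfies $a\mathrel Rb$ for all $a\in A_0$.

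We write $\sr X\preceq\sr X'$, where $\sr X'=\langle A',B',R'\rangle$, if there is a \emph{Tukey connection}: a pair of maps $\rho_-:A\to A'$ and $\rho_+:B'\to B$ such that
\[
\rho_-(a)\mathrel{R'}b'\quad\text{implies}\quad a\mathrel R\rho_+(b').
\]
Taking images of witnesses under $\rho_+$ and $\rho_-$ then gives $\|\sr X\|\leq\|\sr X'\|$ and $\|\sr X'^\bot\|\leq\|\sr X^\bot\|$, respectively (see \cite[\S~4]{Blass}).

We need the following systems.
\begin{itemize}
\item $\sr C_{\mcal M}=\langle\omom,\mcal M,\in\rangle$, where $\mcal M$ is the ideal of meagre subsets of $\omom$. Its norm is $\cov(\mcal M)$ and its dual norm is $\non(\mcal M)$.
\item $\sr D=\langle\omom,\omom,\leq^*\rangle$, where $f\leq^*g$ means that $f(n)\leq g(n)$ for all but finitely many $n$. Its norm is $\fr d$ and its dual norm is $\fr b$.
\item $\srSS_c$, $\srSS_{cc}$ and $\srSS_{ac}$, each of the form $\langle\fr S_{cc},\icoi,R\rangle$. Here $\mb a\mathrel RX$ says that $\sum_X\mb a$ converges, converges conditionally, or converges absolutely, respectively. Their norms are $\ssn_c,\ssn_{cc},\ssn_{ac}$, and their dual norms are $\ssn_c^\bot,\ssn_{cc}^\bot,\ssn_{ac}^\bot$.
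\end{itemize}

\section{Convergent Subseries}\label{sec:convergent}

Both lines of Theorem~\ref{thm:main} follow from the chain
\[
\sr C_{\mcal M}\preceq\srSS_c\preceq\srSS_{cc}\preceq\srSS_{ac}\preceq\sr D\preceq\srSS_{ac},
\]
which we prove from left to right.

\subsection{Covering Number of the Meagre Ideal}

\begin{thm}\label{thm:cov}
$\sr C_{\mcal M}\preceq\srSS_c$. Hence $\cov(\mcal M)\leq\ssn_c$ and $\ssn_c^\bot\leq\non(\mcal M)$.
\end{thm}

\begin{proof}
For $x\in\omom$, form $\rho_-(x)=\mb a^x\in\fr S_{cc}$ from the sequence $1,-\frac12,\frac13,\dots$ by inserting $x(j)$ zeros directly before the term $\frac{(-1)^j}{j+1}$, for each $j\in\omega$. Fix $X\in\icoi$, and for $m\in\omega$ let
\[
U_m=\ts\{x\in\omom\mid\sum_{X\cap k}\mb a^x>m\text{ for some }k\}.
\]
This set is open, because the first $k$ terms of $\mb a^x$ depend only on $x\restriction k$.

It is also dense. Given any values $x(0),\dots,x(n-1)$, choose $x(j)$ successively for $j\geq n$ so that the index of the term $\frac{(-1)^j}{j+1}$ lies in $X$ when $j$ is even and outside $X$ when $j$ is odd. This is possible since $X$ and $\omega\setminus X$ are infinite. Up to finitely many exceptions, the nonzero terms of $\sum_X\mb a^x$ are then $1,\frac13,\frac15,\dots$, so $x\in U_m$.

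Thus $\rho_+(X)=\omom\setminus\bigcap_mU_m$ is meagre. If $\sum_X\mb a^x$ converges, its partial sums are bounded, and so $x\in\rho_+(X)$.
\end{proof}

\subsection{Conditionally Convergent Subseries}

The first assertion of the next lemma also appears in \cite[Lemma 5.1]{Vlugt}.

\begin{lmm}\label{lmm:complement}
If $\mb a\in\fr S_{cc}$ and $\sum_X\mb a$ converges, then $\sum_{\omega\setminus X}\mb a$ converges, and at least one of these two subseries converges conditionally.
\end{lmm}

\begin{proof}
The partial sums of the two subseries add up to those of $\sum\mb a$, and $\sum_X|\mb a|+\sum_{\omega\setminus X}|\mb a|=\infty$.
\end{proof}

\begin{crl}\label{crl:cc}
$\srSS_c\preceq\srSS_{cc}\preceq\srSS_{ac}$. Moreover, $\ssn_c=\ssn_{cc}$.
\end{crl}

\begin{proof}
Identity maps give the first connection. For the second, let $\rho_-$ be the identity and $\rho_+(X)=\omega\setminus X$, and apply the lemma. The lemma also shows that closing a witness for $\ssn_c$ under complements yields a witness for $\ssn_{cc}$. This does not change its size, as $\ssn_c$ is infinite by Theorem~\ref{thm:cov}.
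\end{proof}

\subsection{Unconditionally Convergent Subseries}

Here we keep the plan of \cite[Theorem 4.7]{Vlugt} and shorten the estimate. For $f\in\omom$ put $\hat f(n)=n+\max_{k\leq n}f(k)$, so that $\hat f$ is strictly increasing and $\hat f\geq f$.

\begin{thm}\label{thm:ac}
$\srSS_{ac}\preceq\sr D\preceq\srSS_{ac}$. Hence $\ssn_{ac}=\fr d$ and $\ssn_{ac}^\bot=\fr b$.
\end{thm}

\begin{proof}
For the first connection, let $\rho_-(\mb a)$ be a function $f$ with $|a_i|\leq2^{-n}$ whenever $i\geq f(n)$, and let $\rho_+(g)=\{2\hat g(n)\mid n\in\omega\}\in\icoi$. If $f\leq^*g$, then $|a_{2\hat g(n)}|\leq2^{-n}$ for almost all $n$, so $\sum_{\rho_+(g)}\mb a$ converges absolutely.

For the second, let $\rho_-(f)=\mb a$ be given by $a_i=(-1)^i/n$, where $n\geq1$ is least with $i\leq\hat f(n)$. The sequence $|\mb a|$ tends monotonically to $0$ and takes every value $1/n$, so $\mb a\in\fr S_{cc}$. For $X=\{x_0<x_1<\cdots\}$, let $\rho_+(X)$ be the function $g(n)=x_{n^2}$. If $n\geq1$ and $g(n)<f(n)$, then $|a_{x_j}|\geq1/n$ for all $j\leq n^2$, whence $\sum_X|\mb a|>n$. If $\sum_X|\mb a|<\infty$, this happens for only finitely many $n$, so $f\leq^*g$.
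\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Why the Splitting Number is Not a Lower Bound}\label{sec:splitting}

A set $Y$ \emph{splits} $X$ if $X\cap Y$ and $X\setminus Y$ are both infinite. The splitting number $\fr s$ and the reaping number $\fr r$ are the norm and the dual norm of the relation ``is split by'' on infinite subsets of $\omega$.

The argument for \cite[Theorem 4.4]{Vlugt} assigns to each $X\in\icoi$ some $\mb a\in\fr S_{cc}$, and claims that $Y\in\icoi$ splits $X$ whenever $\sum_Y\mb a$ converges conditionally. This fails in the case where $X\setminus Y$ is finite, whichever $\mb a$ is used. Indeed, take an infinite $Z\subseteq\omega\setminus X$ with $\sum_Z|\mb a|<\infty$, and let $Y=\omega\setminus Z$. Then $\sum_Y\mb a$ converges conditionally by Lemma~\ref{lmm:complement}, but $Y$ contains $X$.

To see that the inequality itself can fail, we use standard properties of the Mathias model; see \cite[\S~11]{Blass} and \cite[\S\S~6.3 and 7.4]{BJ}.

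\begin{fct}\label{fct:mathias}
Let $V$ satisfy $\mathsf{CH}$, and let $W$ be its extension by the countable support iteration of Mathias forcing of length $\omega_2$. Then cardinals are preserved, and $\fr s=\fr d=\aleph_2$ in $W$. Moreover, the \emph{Laver property} holds: if $\langle F_n\mid n\in\omega\rangle\in V$ is a sequence of finite sets and $\langle c_n\mid n\in\omega\rangle\in W$ has $c_n\in F_n$ for all $n$, then there is $\langle S_n\mid n\in\omega\rangle\in V$ with $c_n\in S_n\subseteq F_n$ and $|S_n|\leq2^n$ for all $n$.
\end{fct}

We combine the Laver property with the pigeonhole principle in a familiar way. The idea of looking for pairs that a given object does not separate is the one behind Minami's pair-reaping number \cite{Minami}.

\begin{thm}\label{thm:mathias}
In the Mathias model, $\ssn_c=\ssn_{cc}=\aleph_1<\fr s=\fr d$.
\end{thm}

\begin{proof}
We show that every convergent series $\sum\mb a$ in $W$ has a convergent subseries indexed by a set in $\icoi\cap V$. There are only $\aleph_1$ such sets, so Theorem~\ref{thm:cov} and Corollary~\ref{crl:cc} then give the result.

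In $V$, fix consecutive finite intervals $I_0,I_1,\dots$ with $|I_n|>(2^{n+1})^{2^n}$, and let $F_n$ be the set of functions from $I_n$ to $\mathbb Z\cap[-2^n,2^n)$. Write $t_k=\sum_{i<k}a_i$. After scaling $\mb a$ we may assume that $|t_k|<1$ for all $k$. Define $c_n\in F_n$ by $c_n(k)=\lfloor2^nt_k\rfloor$, and take $\langle S_n\mid n\in\omega\rangle\in V$ as in Fact~\ref{fct:mathias}.

The map $k\mapsto\langle c(k)\mid c\in S_n\rangle$ takes at most $(2^{n+1})^{2^n}$ values on $I_n$. Working in $V$, we can therefore choose $u_n<v_n$ in $I_n$ with $c(u_n)=c(v_n)$ for all $c\in S_n$. The set $X=\bigcup_n[u_n,v_n)$ contains every $u_n$ and no $v_n$, so $X\in\icoi\cap V$.

Since $c_n\in S_n$, we have $|t_{v_n}-t_{u_n}|<2^{-n}$ for all $n$. For $u_n\leq k<u_{n+1}$,
\[
\ts\sum_{X\cap k}\mb a=\sum_{j<n}(t_{v_j}-t_{u_j})+(t_{\min\{k,v_n\}}-t_{u_n}).
\]
As $k\to\infty$, the sum over $j$ converges by this estimate, and the last bracket tends to $0$ because $\langle t_k\mid k\in\omega\rangle$ converges. Hence $\sum_X\mb a$ converges.
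\end{proof}

\section{Bonus: Separation from the Covering Number}\label{sec:bonus}

Let $\mcal N$ be the ideal of null sets. We adapt the random signs of \cite{Rearrangement} and \cite[\S~4]{Subseries}, attaching them to the partial sums instead of the terms. We use the classical theorem, in the form quoted in \cite[\S~4]{Subseries}, that if $\sum_ic_i^2=\infty$, then $\sum_i\sigma_ic_i$ diverges for almost every $\sigma\in{}^\omega\{-1,1\}$.

\begin{prp}\label{prp:random}
$\min\{\fr d,\cov(\mcal N)\}\leq\ssn_c$.
\end{prp}

\begin{proof}
Let $\mcal X\subseteq\icoi$ be nonempty and of size below this minimum. For $X\in\mcal X$ put $\delta^X_i=1_X(i)-1_X(i+1)$ and $D_X=\{i\mid\delta_i^X=1\}\in\icoi$. As $\ssn_{ac}=\fr d$, there is $\mb b\in\fr S_{cc}$ with $\sum_{D_X}|\mb b|=\infty$ for every $X\in\mcal X$. Choose rationals $\varepsilon_i\to0$ with $\varepsilon_i^2\geq|b_i|$. Then $\sum_i(\delta_i^X\varepsilon_i)^2=\infty$ for every $X\in\mcal X$. As $|\mcal X|<\cov(\mcal N)$, a single choice of signs $\sigma$ makes all the series $\sum_i\sigma_i\delta_i^X\varepsilon_i$ diverge.

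Put $t_{-1}=0$, $t_i=\sigma_i\varepsilon_i$ and $a_i=t_i-t_{i-1}$. Then $\sum\mb a=0$, while summation by parts gives
\[
\ts\sum_{X\cap(k+1)}\mb a=\sum_{i<k}\delta_i^Xt_i+1_X(k)\,t_k.
\]
Since $t_k\to0$, the series $\sum_X\mb a$ diverges for every $X\in\mcal X$. In particular $\mb a\in\fr S_{cc}$, and $\mcal X$ is not a witness for $\ssn_c$.
\end{proof}

\begin{crl}\label{crl:random}
It is consistent that $\max\{\fr s,\cov(\mcal M)\}<\ssn_c=\ssn_{cc}$.
\end{crl}

\begin{proof}
Adding $\aleph_2$ random reals with the measure algebra to a model of $\fr d=2^{\aleph_0}=\aleph_2$ gives $\non(\mcal N)=\aleph_1$ and $\cov(\mcal N)=\fr d=\aleph_2$; see \cite[\S~11]{Blass}. Both $\fr s$ and $\cov(\mcal M)$ are at most $\non(\mcal N)$ \cite[\S\S~3 and 5]{Blass}. Now apply Proposition~\ref{prp:random}.
\end{proof}

\section{Conclusion and Open Questions}

We have obtained
\[
\cov(\mcal M)\leq\ssn_c=\ssn_{cc}\leq\ssn_{ac}=\fr d,
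\]
and by Theorem~\ref{thm:mathias} and Corollary~\ref{crl:random} each of the two inequalities is consistently strict. All four strict inequalities asked about in \cite[Questions 8.1 and 8.2]{Vlugt} are therefore consistent.

Theorem~\ref{thm:mathias} says nothing about the dual half of \cite[Theorem 4.4]{Vlugt}, which is left without a proof.

\begin{qst}
Is $\fr r<\ssn_{cc}^\bot$ consistent?
\end{qst}

\end{document}
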